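\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\def\cA{{\mathscr A}}\def\cD{{\mathscr D}}\def\cE{{\mathscr E}}
\def\cN{{\mathscr N}}\def\cO{{\mathscr O}}\def\cT{{\mathscr T}}
\def\cV{{\mathscr V}}\def\cY{{\mathscr Y}}
\def\fg{{\mathfrak g}}\def\fm{{\mathfrak m}}\def\fa{{\mathfrak a}}
\def\bA{{\mathbb A}}\def\bC{{\mathbb C}}
\def\tW{{\mathsf W}}\def\tK{{\mathsf K}}
\def\vac{|0\rangle}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{}

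\begin{document}
\title{SUSY vertex algebras and universal chiral algebras on supercurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heluani showed that a strongly conformal SUSY vertex algebra determines a chiral
algebra on every supercurve. We extend this construction to an equivalence of
categories: chiral algebras defined functorially on all families of
$1|N$-dimensional supercurves, or of superconformal curves, are the same as
quasi-conformal SUSY vertex algebras. This holds for every $N$, and needs no
conformal vector, orientation or finiteness condition. The main step is that
every universal $\cD$-module is convergent. We also construct the operator
product between a supercurve and its dual, and prove that coinvariants of
$C_2$-cofinite superconformal algebras form vector bundles in all genera.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

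\begin{nolabel}
A vertex algebra on which coordinate changes act can be spread over any smooth
curve, where it becomes a chiral algebra \cite{BD,FB}. Heluani \cite{H} carried
this over to the SUSY vertex algebras of \cite{HK}. His main theorem
\cite[Theorem 4.1.22]{H} attaches to a \emph{strongly conformal} SUSY vertex
algebra $V$ a chiral algebra $\cV^r_X$ on each supercurve $X$. It requires
conformal vectors, and an energy operator which is bounded below and has finite
dimensional eigenspaces. In the superconformal case it also requires $N\le4$ and
an orientation of $X$. These conditions exclude, for instance, the ghost system
of the superstring.

Since then, factorization structures on supercurves have been studied in
\cite{KV,HE,IY}, the operads governing SUSY vertex algebras in \cite{NY}, and a
Costello--Gwilliam version in \cite{Y2}. For ordinary curves, the correspondence
between quasi-conformal vertex algebras and \emph{universal} chiral algebras,
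those given compatibly on all families of curves, goes back to \cite{BD,FB} and
is stated as an equivalence in \cite{C2}. Its linear part is delicate.
Cliff \cite{C1} identified universal $\cD$-modules with representations of a
group of algebraic germs. She showed that the representations of the group of
all formal coordinate changes correspond to the universal modules satisfying a
local finiteness condition, which she calls \emph{convergence}.
\end{nolabel}

\begin{nolabel}
In this article we determine exactly which SUSY vertex algebras give a chiral
algebra on all supercurves, and we show that all universal chiral algebras
arise from them. Our main result, Theorem \ref{thm:main}, is the following.
\begin{quote}\em
For every $N$, the functor $V\mapsto(\cV^r_X)_X$ is an equivalence from
quasi-conformal $N_W=N$ (resp.\ $N_K=N$) SUSY vertex algebras to universal chiral
algebras on $1|N$-dimensional supercurves (resp.\ on superconformal curves).
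\end{quote}
There is an oriented and an unoriented superconformal version. Quasi-conformal
means only that coordinate changes act on $V$ compatibly with the superfields
(Definition \ref{def:qc}). Thus the theorem contains that of \cite{H}, removes
the hypotheses listed above, and shows that the remaining one is necessary.

No convergence assumption is made on the geometric side, because we prove that
every universal $\cD$-module is convergent (Theorems \ref{thm:conv} and
\ref{thm:linear}). The argument works in every dimension. We know of no earlier
proof of this fact, even for ordinary varieties, and of no earlier proof of the
equivalence for $N>0$.
\end{nolabel}

\begin{nolabel}
We give two applications. A footnote to \cite[Remark 4.1.6]{H} asks for a
description of the multiplication of $V$ as the collision of a point of an $N=1$
supercurve with a point of its dual curve. Proposition \ref{prop:dual} provides
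one. Theorem \ref{thm:blocks} shows that, under a $C_2$-cofiniteness hypothesis,
coinvariants form a vector bundle over the base of any smooth proper family of
pointed supercurves, with fibers computed on the underlying ordinary curves.
For ordinary curves such results are in \cite{AN,DGT}. Conformal blocks on
elliptic supercurves are studied in \cite{HE}, and super Heisenberg coinvariants
in \cite{FKP}. We do not treat nodal supercurves or Ramond punctures.
\end{nolabel}

\begin{nolabel}
Section \ref{sec:prelim} fixes notation and collects the known facts that we
need. In section \ref{sec:bundles} we compare formal and algebraic coordinate
changes, classify universal $\cD$-modules, and introduce quasi-conformal
algebras. Section \ref{sec:chiral} contains the main theorem and its
applications.
\end{nolabel}

\numberwithin{thm}{subsection}
\section{Preliminaries}\label{sec:prelim}

We work over $\bC$. Rings are commutative superalgebras, and $V_R=R\otimes V$.
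Odd vector fields and operators are made even by multiplying them by an odd
parameter; this determines all signs. References to \cite{H} follow the
numbering of the arXiv version.

\subsection{SUSY vertex algebras}

\begin{nolabel}
Fix $N\geq0$. We treat together the general case $\tW$, where we put $\kappa=0$,
and the superconformal case $\tK$, where $N\geq1$ and $\kappa=1$. Give
$\bA=\bA^{1|N}$, with coordinates $Z=(z,\theta^1,\dots,\theta^N)$, the group law
\[
(y,\alpha)\cdot(z,\theta)=\Bigl(y+z+\kappa\sum_i\theta^i\alpha^i,\ \alpha+\theta\Bigr).
\]
Then $W^{-1}Z$ is the difference $Z-W$ of \cite{H}. Let $\tau_p$ be left
translation by $p$. The vector fields $\partial_z$ and
$D^i=\partial_{\theta^i}+\kappa\theta^i\partial_z$ are left invariant. Put
$\nu=1+\kappa$ and $\delta_\lambda(z,\theta)=(\lambda^\nu z,\lambda\theta)$.
\end{nolabel}

\begin{nolabel}\label{no:susy}
An $N_W=N$ (resp.\ $N_K=N$) SUSY vertex algebra is the same thing as a vertex
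superalgebra $(V,\vac,T,Y(\cdot,z))$ with odd derivations $S^1,\dots,S^N$
satisfying $[S^i,S^j]=2\kappa\delta_{ij}T$; see \cite{HK} and
\cite[Theorem 2.1.19]{H}. Its superfields are $Y(a,Z)=Y(e^{\theta S}a,z)$, where
$\theta S=\sum\theta^iS^i$. For a point $p=(y,\alpha)$ with nilpotent coordinates
write $p\nabla=yT+\alpha S$. Then $p\mapsto e^{p\nabla}$ is a homomorphism, and
\begin{equation}\label{eq:hor}
Y(e^{p\nabla}a,Z)=Y(a,Z\cdot p),\qquad
e^{p\nabla}Y(a,Z)e^{-p\nabla}=Y(a,p\cdot Z).
\end{equation}

Conversely, let $T,S^i$ be operators for which $p\mapsto e^{p\nabla}$ is a
homomorphism. Suppose that $Y:V\otimes V\to V((Z))$ satisfies \eqref{eq:hor}, that
its restriction to $\theta=0$ is a vertex superalgebra, and that $S^i\vac=0$.
Taking $Z=(z,0)$, which is central, and $p=(0,\theta)$ in \eqref{eq:hor}, we see
that $Y(a,Z)=Y(e^{\theta S}a,z)$ and that the $S^i$ are derivations. Hence $V$ is
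a SUSY vertex algebra.
\end{nolabel}

\subsection{Supercurves}

\begin{nolabel}
A \emph{family of type $\tW$} is a smooth separated morphism $X\to S=\Spec R$ of
finite type and relative dimension $1|N$, with $R$ finitely generated. It need
not be proper. A \emph{chart} is an \'etale $S$-morphism $\varphi:U\to\bA_S$,
where $U$ is affine and \'etale over $X$.

A family of \emph{type $\tK$} carries in addition a distribution, and is covered
by charts in which this distribution is spanned by the $D^i$, that is, is the
kernel of $\varpi=dz+\sum\theta^id\theta^i$. Only these are then called charts. A
transition map $(F,\Psi)$ satisfies
\begin{equation}\label{eq:sc}
D^iF=\sum_j\Psi^jD^i\Psi^j ,
\end{equation}
and the matrix $A=(D^i\Psi^j)$ satisfies $AA^t=a\cdot1$ for an invertible function
$a$. If $N$ is even, then $\det A=\pm a^{N/2}$. An \emph{orientation} is a maximal
subatlas in which the sign is always $+$. Oriented families form a third type
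$\tK^+$, and whatever is said of $\tK$ applies to it. From now on we fix one of
the three types.

A \emph{morphism} from $X'/S'$ to $X/S$ consists of an arbitrary map $S'\to S$ and
a structure preserving \'etale map $X'\to X\times_SS'$.
\end{nolabel}

\begin{nolabel}
All $\cD$-modules are quasi-coherent and relative to $S$. A left $\cD$-module is
the same as a crystal: its fibers at two points of $X$ which agree modulo
nilpotents are identified by parallel transport. Let $\omega$ be the Berezinian
sheaf. We write $(\infty\Delta)$ for localization off the diagonal of
$X\times_SX$.

A \emph{chiral algebra} is a right $\cD$-module $\cA$ with a skew-symmetric
operation $\cA\boxtimes\cA(\infty\Delta)\to\Delta_!\cA$ satisfying the Jacobi
identity, and with a unit $\omega\to\cA$; see \cite[\S3.3]{BD} and
\cite[Definition 4.1.20]{H}. Writing $\cA=\cV^r=\omega\otimes\cV$, we regard the
operation as a map of left $\cD$-modules
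\[
\cY:\cV\boxtimes\cV(\infty\Delta)\longrightarrow
\Delta_+\cV=\cO\boxtimes\cV(\infty\Delta)\big/\cO\boxtimes\cV .
\]
Type $\tK$ needs no separate definition, since the superdiagonal has the same
support as the diagonal and the $D^i$ generate $\cD$ over $\cO$. Chiral algebras
pull back along morphisms of families. They are \'etale local objects, because
the operations take values in sheaves supported on the diagonal.
\end{nolabel}

\begin{defn}[cf.\ \cite{BD,C1}]
A \emph{universal $\cD$-module} assigns to each family $X/S$ a left $\cD$-module
$\cN_{X/S}$, and to each morphism $f$ of families an isomorphism
$f^*\cN_{X/S}\simeq\cN_{X'/S'}$, compatibly with composition. A \emph{universal
chiral algebra} is defined in the same way. Morphisms are collections of
morphisms commuting with these isomorphisms.
\end{defn}

We need two known facts. The first is a formal consequence of the work of Penkov
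\cite{P}.

\begin{lem}\label{lem:penkov}
Let $X$ be a supercurve over $\bC$ and $i:C=X_{\rm red}\to X$. Then $i^*$ is an
equivalence on left $\cD$-modules, and induces an equivalence between chiral
algebras on $X$ and chiral superalgebras on $C$. The same holds, over any base,
for pull-back along a projection of supercurves with fibers $\bA^{0|n}$.
\end{lem}

\begin{proof}
Locally $X=C\times\bA^{0|N}$. The differential operators on $\bA^{0|N}$ form the
matrix superalgebra $\End\bC[\theta]$. So every left $\cD$-module is the tensor
product of $\bC[\theta]$ with the joint kernel of the $\partial_{\theta^i}$, and
$i^*$ is an equivalence. The same applies to all powers of $X$. On right modules
the inverse functor is the direct image $i_*$. It takes $\omega_C$ to $\omega_X$,
and commutes with external products, with localization off the diagonals, and
with direct images along diagonals. It therefore identifies the chiral operations
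of every arity, together with their compositions and permutations. A projection
is locally inverse to such an embedding, and the same argument applies.
\end{proof}

\begin{prop}[{\cite[0.15]{BD}, \cite{HL}, \cite[Ch.~19]{FB}}]\label{prop:line}
Let $V$ be a superspace with an even operator $T$, an even vector $\vac$ and an
even map $Y:V\otimes V\to V((z))$. Give $\cO_{\bA^1}\otimes V$ the connection
$\partial_z+T$. The operation $f\,a\boxtimes b\mapsto f\,Y(a,z-w)b$, modulo
regular terms, defines a chiral superalgebra on $\bA^1$ with unit $\vac$ if and
only if $(V,\vac,T,Y)$ is a vertex superalgebra.
\end{prop}

\section{The associated vector bundles}\label{sec:bundles}

\subsection{Formal and algebraic changes of coordinates}

\begin{nolabel}
Let $G(R)$ be the group of structure preserving automorphisms $g=(F,\Psi)$ of the
formal superdisk over $R$, composed as maps. Here $F,\Psi^i\in R[[Z]]$ have
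nilpotent constant terms. Let $G_*$ be the stabilizer of the origin. Each $g$ is
uniquely a product $\tau_pk$ with $p$ nilpotent and $k\in G_*$.

For $g\in G_*(R)$ put $g_\lambda=\delta_\lambda^{-1}g\delta_\lambda$. This is an
element of $G_*(R[\lambda])$; in type $\tK$ one uses that, by \eqref{eq:sc},
$F(0,\theta)$ has no linear term. The map $g\mapsto g_0$ is a retraction of $G_*$
onto its subgroup $G_0$ of linear maps, with pro-unipotent kernel $G_+$. In type
$\tW$ we have $G_0=GL(1|N)$. In type $\tK$, $G_0$ consists of the maps
$(az,A\theta)$ with $AA^t=a\cdot1$, and in type $\tK^+$ it is the identity
component of this group. In all cases $G_0$ acts on $\bA$ by group automorphisms.

Let $\fg=\bigoplus\fg_d$ be the Lie superalgebra of structure preserving
polynomial vector fields, graded by
$(\id+\varepsilon\xi)_\lambda=\id+\varepsilon\lambda^d\xi$. The part $\fg_{<0}$
generates the translations, $\fg_0$ is the Lie superalgebra of $G_0$, and
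$\fg_+=\fg_{>0}$ is dense in that of $G_+$. There is a \emph{monomial basis} of
$\fg$. In type $\tW$ it consists of the fields $z^n\theta^I\partial$, with
$\partial$ a coordinate derivation. In type $\tK$ it consists of the fields
$\xi_h$ with $h=z^n\theta^I$, where
$\xi_h=h\partial_z\pm\frac12\sum(D^ih)D^i$ is the contact field with
$\varpi(\xi_h)=h$.

A \emph{representation} $\pi$ of $G$ is an $R$-linear action of $G(R)$ on $V_R$,
functorial in $R$. Equivalently, it is a Harish-Chandra $(\fg,G_*)$-module
\cite[\S2.9]{BD}. In particular $V$ is a union of finite dimensional
$G_*$-modules. We define $\pi'$ by
$\pi(\id+\varepsilon\xi)=1+\varepsilon\pi'(\xi)$; the action of $\fg$ used in
\cite{H} is $-\pi'$. The action of $\delta_\lambda$ gives a grading
$V=\bigoplus_{d\in\mathbb Z}V_d$, and $\fg_e$ lowers degrees by $e$.
\end{nolabel}

\begin{nolabel}\label{no:gamma}
For finitely generated $R$, let $R[Z]^h\subset R[[Z]]$ be the Henselization of
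$R[Z]$ along $Z=0$. Let $\Gamma(R)\subset G(R)$ consist of the elements with
components in $R[Z]^h$. These are the germs $\psi\varphi^{-1}$, where
$\varphi,\psi$ are two charts on some $U/R$, and $x\in U(R)$ is a section with
$\varphi(x)=0$ and $\psi(x)$ nilpotent. Two presentations of the same germ have a
common \'etale refinement, and fiber products show that $\Gamma(R)$ is a subgroup.
In type $\tW$ with $N=0$ this is the group of \cite{C1}.

Put $\Gamma_*=\Gamma\cap G_*$ and $\Gamma_+=\Gamma\cap G_+$. The group $\Gamma$
contains $G_0$, the nilpotent translations, and $\id+\varepsilon\xi$ for
$\xi\in\fg$. If $g\in\Gamma_*(R)$ then $g_\lambda\in\Gamma_*(R[\lambda])$. Indeed,
each component of $g$ has the form $zf(Z)+P(\theta)$ with $f\in R[Z]^h$ and $P$ a
polynomial, and $f(\delta_\lambda Z)\in R[\lambda][Z]^h$.
\end{nolabel}

\begin{lem}\label{lem:curves}
Let $\xi\in\fg_+$ be a monomial basis element and $t$ a variable of the same
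parity. There is $g(t)\in\Gamma_+(\bC[t])$ with $g(t)\equiv\id+t\xi$ modulo $t^2$.
\end{lem}

\begin{proof}
In type $\tW$, or if $\xi$ is odd, take $g=\id+t\xi$. There remains $\xi=\xi_h$
with $h=z^n\theta^I$ and $|I|$ even. If $|I|\geq4$, then $\xi$ raises the degree in
$\theta$, so $\exp(t\xi)$ is a polynomial map. If $I=\emptyset$, then $n\geq2$, and
we take $(f,\sqrt{f'}\,\theta)$ with $f=z+tz^n$.

Let $|I|=2$, so that $n\geq1$. For an antisymmetric matrix $E$ consider the
orthogonal matrix $B=(1+tz^nE/2)(1-tz^nE/2)^{-1}$. Put
$r=\sum_i(B\theta)^i(\partial_zB\,\theta)^i$ and
\[
\beta(z,\theta)=(z,B\theta),\qquad \sigma(z,\theta)=(z,(1+r)^{-1/2}\theta).
\]
Since $\sum\theta^i\theta^i=0$, we have
\[
\beta^*\varpi=(1+r)dz+\sum\theta^id\theta^i=(1+r)\,\sigma^*\varpi .
\]
Hence $\beta\sigma^{-1}$ is superconformal, and it lies in $\Gamma_+(\bC[t])$. Its
derivative at $t=0$ is a contact field on which $\varpi$ takes the value
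$\pm z^n\sum E_{ij}\theta^i\theta^j$. For suitable $E$ this is $h$.
\end{proof}

\begin{thm}\label{thm:conv}
Let $\pi$ be an $R$-linear action of $\Gamma(R)$ on $V_R$, functorial in the
finitely generated ring $R$. Then $\pi$ extends uniquely to a representation of
$G$. Every $\Gamma$-equivariant linear map is $G$-equivariant.
\end{thm}

\begin{proof}
Taking $R=\cO(G_0)$ shows that $V$ is an algebraic $G_0$-module; in particular it
is graded. Call a formal vector field $\xi$ over $R$ \emph{algebraic} if
$\id+\varepsilon\xi\in\Gamma(R[\varepsilon])$. For such $\xi$ the operator
$\pi'(\xi)$ is defined, and it is $R$-linear in $\xi$. This gives an action of
$\fg$ compatible with that of $G_0$.

\emph{Step 1. If $\xi=\sum_{d\geq0}\xi_d$ is algebraic and $v\in V_R$, then
$\pi'(\xi_d)v=0$ for almost all $d$, and}
\begin{equation}\label{eq:cont}
\pi'(\xi)v=\sum_d\pi'(\xi_d)v .
\end{equation}
By \ref{no:gamma}, the field $\xi_\lambda=\sum\lambda^d\xi_d$ is algebraic over
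$R[\lambda]$. Thus $\pi'(\xi_\lambda)v$ is a polynomial in $\lambda$. By
functoriality its reduction modulo $\lambda^k$ is
$\sum_{d<k}\lambda^d\pi'(\xi_d)v$, for every $k$. So the $\pi'(\xi_d)v$ are the
coefficients of this polynomial. Now put $\lambda=1$.

\emph{Step 2. For each $v\in V$ there is $m$ with $\fg_{\geq m}v=0$.}
Apply Step 1 to the finitely many fields $z^2(1-z)^{-1}\theta^I\partial$ in type
$\tW$, and $\xi_h$ with $h=z^2(1-z)^{-1}\theta^I$ in type $\tK$. Their homogeneous
components are monomial basis elements, and all but finitely many basis elements
occur among them.

\emph{Step 3. The space $M=U(\fg_+)v$ is finite dimensional.}
Take $m\geq1$ as in Step 2. Since $\fg_{\geq m}$ is an ideal of $\fg_+$, it kills
$M$. Let $\xi_1,\dots,\xi_r$ be the monomial basis of
$\fg_1\oplus\dots\oplus\fg_{m-1}$, and choose $g_i(t_i)$ for $\xi_i$ as in Lemma
\ref{lem:curves}. Put
\[
g(t)=g_1(t_1)\cdots g_r(t_r),\qquad u(t)=\pi(g(t))v\in\bC[t]\otimes V .
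\]
The coefficients of $u(t)$ span a finite dimensional space $E$ containing
$v=u(0)$. We have
\begin{equation}\label{eq:ode}
\partial_{t_i}u=\pi'(\eta_i)u ,
\end{equation}
where $\eta_i=(\partial_{t_i}g)g^{-1}$ is an algebraic field over $\bC[t]$, with
components of positive degree, which equals $\xi_i$ at $t=0$. By \eqref{eq:cont},
\eqref{eq:ode} and induction on the degree in $t$, all coefficients of $u$ lie in
$M$. Hence they are killed by $\fg_{\geq m}$.

Modulo terms of degree $\geq m$ we have $\eta_i=\sum_ja_{ij}(t)\xi_j$. The matrix
$(a_{ij})$ is the identity at $t=0$, so it is invertible over $\bC[[t]]$. Solving
\eqref{eq:ode} gives $\pi'(\xi_j)u\in E[[t]]$ for all $j$. Thus $E$ is stable
under $\fg_+$, and $M=E$.

\emph{Step 4.} Since $\fg_+$ lowers degrees, it acts nilpotently on $M$ when $v$ is
homogeneous. Its action therefore exponentiates to $G_+$. This makes $V$ a
$(\fg,G_*)$-module, that is, a representation $\hat\pi$ of $G$. It agrees with
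$\pi$ on $G_0$. It also agrees with $\pi$ on nilpotent translations, where both
are exponentials of the action of $\fg_{<0}$.

Let $g\in\Gamma_+(R)$. Then $g_{\lambda+\varepsilon}=(\id+\varepsilon\eta)g_\lambda$
for an algebraic field $\eta$ over $R[\lambda]$, and $\pi'(\eta)=\hat\pi'(\eta)$ by
\eqref{eq:cont}. Hence the polynomial $\hat\pi(g_\lambda)^{-1}\pi(g_\lambda)v$ has
zero derivative in $\lambda$. It equals $v$ at $\lambda=0$, so
$\pi(g)=\hat\pi(g)$. These three kinds of elements generate $\Gamma(R)$.

Finally, a representation of $G$ is determined by the actions of $G_0$ and $\fg$.
This gives uniqueness and the assertion about maps.
\end{proof}

\subsection{Universal $\cD$-modules}

\begin{nolabel}\label{no:loc}
We recall the localization of a representation $V$ of $G$ (cf.\ \cite[\S3.2]{H}).
A \emph{frame} at a point $x\in X(R')$ is a structure preserving isomorphism from
the formal neighborhood of $x$ to the formal superdisk over $R'$. Frames form a
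$G$-torsor, and we let $\cV_x$ be the twist of $V$ by this torsor. The torsor
depends only on $x$ modulo nilpotents, so $\cV$ is a left $\cD$-module. It is
clearly universal.

A chart $\varphi$ on $U$ gives frames $\varphi_x=\tau_{\varphi(x)}^{-1}\varphi$,
hence a trivialization $\iota_\varphi:\cV|_U\simeq\cO_U\otimes V$. We have:
\begin{enumerate}
\item[(i)] $\iota_\psi\iota_\varphi^{-1}=\pi(c_{\psi\varphi})$, where
$c_{\psi\varphi}(x)=\psi_x\varphi_x^{-1}\in G_*$;
\item[(ii)] in the trivialization $\iota_\varphi$, parallel transport from $x'$ to
$x$ is $\pi(\tau_p)$, where $p=\varphi(x)^{-1}\varphi(x')$.
\end{enumerate}
If $\pi(\tau_p)=e^{p\nabla}$, then (ii) is the connection $\partial_z+T$,
$D^i+S^i$ of \cite{H}.
\end{nolabel}

\begin{thm}\label{thm:linear}
The functor $V\mapsto\cV$ is an equivalence from representations of $G$ to
universal $\cD$-modules.
\end{thm}

\begin{proof}
We use the method of \cite{C1}. Let $\cN$ be a universal $\cD$-module and $V$ the
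fiber of $\cN_{\bA/\bC}$ at the origin. For $g=\psi\varphi^{-1}\in\Gamma(R)$,
presented as in \ref{no:gamma}, let $\pi(g)$ be the composite
\[
V_R=(\cN_{\bA_R})_0\overset{\varphi}{\simeq}(\cN_U)_x
\overset{\psi}{\simeq}(\cN_{\bA_R})_{\psi(x)}\simeq(\cN_{\bA_R})_0=V_R ,
\]
in which the last isomorphism is parallel transport. The structure isomorphisms
of $\cN$ respect composition and parallel transport. So $\pi(g)$ does not depend
on the presentation, and $\pi$ is a functorial action of $\Gamma$. By Theorem
\ref{thm:conv} it extends to $G$.

Let $\varphi$ be a chart on $U$. Change the base from $S$ to $U$, and let $x$ be
the diagonal section. The chart $\tau_{\varphi(x)}^{-1}\varphi$ sends $x$ to the
origin, and so gives an isomorphism $\iota_\varphi:\cN|_U\simeq\cO_U\otimes V$.
These isomorphisms satisfy \ref{no:loc}(i) by the definition of $\pi$. They satisfy
(ii) because parallel transport commutes with the isomorphisms induced by
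translations. Hence they glue to an isomorphism of universal $\cD$-modules
$\cN\simeq\cV$.

Under the $\iota_\varphi$, a morphism of universal $\cD$-modules becomes
$1\otimes f$, where $f$ is its fiber at the origin. The map $f$ is
$\Gamma$-equivariant, hence $G$-equivariant. So the functor is fully faithful.
\end{proof}

\begin{rem}
In type $\tW$ the proofs of Theorems \ref{thm:conv} and \ref{thm:linear} work in
any relative dimension $n|N$. To contract a germ, write its components as
combinations of the coordinates with coefficients in $R[Z]^h$. In Step 2, use the
fields $\bigl(\prod_{j=1}^n(1-s_jz_j)^{-1}-1\bigr)\theta^I\partial$ over
$\bC[s_1,\dots,s_n]$; the parameters $s_j$ separate the monomials of a given
degree. Nothing else changes. For $N=0$ this shows that every universal
$\cD$-module, in any dimension, is convergent in the sense of \cite{C1}.
\end{rem}

\subsection{Quasi-conformal algebras and examples}

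For a vector field $\xi$ put $\xi^Z=\Ad(\tau_Z^{-1})\xi$. This is the Taylor
expansion of $\xi$ at $Z$.

\begin{defn}\label{def:qc}
A SUSY vertex algebra $V$ is \emph{quasi-conformal} if it is equipped with a
representation $\pi$ of $G$ such that
\begin{enumerate}
\item[(Q1)] $\pi(\tau_p)=e^{p\nabla}$ for nilpotent $p$;
\item[(Q2)] $[\pi'(\xi),Y(a,Z)]=Y(\pi'(\xi^Z)a,Z)$ for $\xi\in\fg$;
\item[(Q3)] $\pi(k)Y(a,Z)\pi(k)^{-1}=Y(\pi(k)a,k(Z))$ for $k\in G_0$.
\end{enumerate}
Morphisms are $G$-equivariant homomorphisms of SUSY vertex algebras.
\end{defn}

For $N=0$ this is the notion of \cite{FB}, without any bound on the grading. If
$G_0$ is connected, (Q3) follows from (Q2). A strongly conformal algebra of
\cite{H} is quasi-conformal, of type $\tK^+$ when it is superconformal with $N$
even: integrability is part of its definition, and (Q2) is
\cite[Proposition 2.1.18]{H}.

Put $c(g,Z)=\tau_{g(Z)}^{-1}\,g\,\tau_Z\in G_*(R[[Z]])$; this is the element
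called $\rho_Z$ in \cite{H}. It satisfies $c(gh,Z)=c(g,h(Z))\,c(h,Z)$. The next
proposition extends the change of coordinates formula of Huang and of
\cite[Theorem 3.2.4]{H}.

\begin{prop}\label{prop:huang}
Let $V$ be a SUSY vertex algebra with a representation of $G$ satisfying
{\rm(Q1)}. If $V$ is quasi-conformal, then for all $g\in G_*(R)$
\begin{equation}\label{eq:huang}
\pi(g)\,Y(a,Z)\,\pi(g)^{-1}=Y\bigl(\pi(c(g,Z))a,\,g(Z)\bigr),
\end{equation}
and $\vac$ is $G$-invariant. Conversely, if \eqref{eq:huang} holds for all
$g\in\Gamma_*$, then $V$ is quasi-conformal.
\end{prop}

\begin{proof}
For $k\in G_0$ we have $c(k,Z)=k$, so \eqref{eq:huang} is (Q3). For
$g=\id+\varepsilon\xi$ write $\tau_Z^{-1}g\tau_Z=\tau_p\,c(g,Z)$, with
$p=Z^{-1}g(Z)$. By the first identity in \eqref{eq:hor}, the right side of
\eqref{eq:huang} equals
\[
Y\bigl(\pi(\tau_Z^{-1}g\tau_Z)a,Z\bigr)=Y(a,Z)+\varepsilon Y(\pi'(\xi^Z)a,Z).
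\]
So \eqref{eq:huang} for this $g$ is (Q2). When $g$ is a translation, $c(g,Z)=1$
and \eqref{eq:huang} is the second identity in \eqref{eq:hor}. This proves the
converse statement.

Now let $V$ be quasi-conformal. Then (Q2) also holds for formal vector fields
$\xi$. Indeed, if we apply both sides to a vector $b$ and fix a power of $z$, only
finitely many homogeneous components of $\xi$ contribute. The group $G_*(R)$ acts
on the right on $R$-bilinear maps $\Phi:V_R\times V_R\to V_R((Z))$ by
\[
\Phi^g(a,Z)b=\pi(g)^{-1}\,\Phi\bigl(\pi(c(g,Z))a,g(Z)\bigr)\,\pi(g)b .
\]
This is well defined because $\pi(c(g,Z))a\in R[[Z]]\otimes V$, and because the even
component of $g(Z)$ is $z$ times a unit plus a nilpotent.

For $g\in G_+(R)$ write $g_{\lambda+\varepsilon}=(\id+\varepsilon\eta)g_\lambda$.
Since $\id+\varepsilon\eta$ fixes $Y$, we get
$Y^{g_{\lambda+\varepsilon}}=Y^{g_\lambda}$. The coefficients of
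$Y^{g_\lambda}(a,Z)b$ are thus polynomials in $\lambda$ with zero derivative, and
$Y^g=Y^{g_0}=Y$. Together with (Q3), this proves \eqref{eq:huang}.

Finally, take $a=\vac$ in \eqref{eq:huang}, apply both sides to $\vac$ and put
$Z=0$. We get $\pi(g)\vac=\vac$ for $g\in G_*$. Translations fix $\vac$ by (Q1).
\end{proof}

\begin{ex}
The $bc\beta\gamma$ ghost system, with weights $2,-1,\frac32,-\frac12$, has an
$N=1$ superconformal vector. It is not strongly conformal, since $L_0$ is unbounded
below. The operators of $\fg$ kill $\vac$ and act linearly on the modes of the four
generating fields. So they preserve the span of the monomials with at most $r$
creation operators. On this span $L_0$ is bounded below, with finite dimensional
eigenspaces and eigenvalues in $\frac12\mathbb Z$. Hence the action integrates to
$G_*$, and the ghost system is quasi-conformal of type $\tK$.
\end{ex}

\begin{ex}
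Let $\fa\neq0$ be a Lie algebra and $N$ arbitrary. Let $V$ be the level zero vacuum
module of $\fa((Z))$, that is, the affine vertex superalgebra of
$\fa\otimes\bC[\theta]$. The group $G$ acts on $\fa((Z))$ and preserves
$\fa[[Z]]$, so it acts on $V$. Conditions (Q2) and (Q3) hold for the generating
currents, and the vectors $a$ for which they hold are closed under all products
$a_{(n)}b$. Thus $V$ is quasi-conformal, in every type. If $\fa$ is abelian, $V$
has no conformal vector. If $N\geq4$, its grading is unbounded below.
\end{ex}

\section{Chiral algebras on supercurves}\label{sec:chiral}

\subsection{The equivalence}

\begin{nolabel}
Let $V$ be a representation of $G$, and define $T$ and $S^i$ by
$\pi(\tau_p)=e^{p\nabla}$. Let $\varphi$ be a chart on $U=\Spec B$, and trivialize
$\cV$ by $\iota_\varphi$. For $(x,x')\in U\times_SU$ put
$Q=(q,\eta)=\varphi(x')^{-1}\varphi(x)$. The completion of $U\times_SU$ along the
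diagonal has ring $B[[Q]]$, where $B$ comes from the second factor. Near the
diagonal, localization off $\Delta$ means inverting $q$. Given an even map
$Y:V\otimes V\to V_B((Q))$, put
\begin{equation}\label{eq:ope}
\cY_\varphi(f\,a\boxtimes b)=f\,Y(a,Q)b\mod V_B[[Q]] .
\end{equation}
We call $Y$ \emph{constant} if it takes values in $V((Q))$.
\end{nolabel}

\begin{lem}\label{lem:ope}
\begin{enumerate}
\item[(a)] Every even $\cO$-linear map
$\cV\boxtimes\cV(\infty\Delta)\to\Delta_+\cV$ over $U$ has the form
\eqref{eq:ope} for a unique $Y$.
\item[(b)] For constant $Y$, the map $\cY_\varphi$ is $\cD$-linear if and only if
\eqref{eq:hor} holds.
\item[(c)] Let $Y$ be constant and $\psi$ a second chart on $U$. Then
$\cY_\varphi=\cY_\psi$ if and only if \eqref{eq:huang} holds for
$g=c_{\psi\varphi}\in G_*(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The sections of $\Delta_+\cV$ form the module $V_B((Q))/V_B[[Q]]$. The image of
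$q^{-n}a\boxtimes b$ determines $Y(a,Q)b$ modulo $q^n$, and these classes are
compatible as $n$ grows.

(b) By the Leibniz rule and the uniqueness in (a), $\cY_\varphi$ is $\cD$-linear if
and only if the Laurent series $Y(a,Q)b$ is compatible with parallel transport in
each variable. We use \ref{no:loc}(ii). The vector $a$ at $\varphi(x)p$ is
transported to $e^{p\nabla}a$ at $\varphi(x)$, and the corresponding values of $Q$
are $Qp$ and $Q$. This gives the first identity in \eqref{eq:hor}. Transport from
$\varphi(x')$ to $\varphi(x')p^{-1}$ applies $e^{p\nabla}$ to $b$ and to the
result, and replaces $Q$ by $pQ$. This gives the second.

(c) Put $g=c_{\psi\varphi}(x')$. Then $\psi(x')^{-1}\psi(x)=g(Q)$ and
$c_{\psi\varphi}(x)=c(g,Q)$. In the trivialization $\iota_\psi$, the two inputs
become $\pi(c(g,Q))a$ and $\pi(g)b$, and the output is multiplied by $\pi(g)$. Now
use the uniqueness in (a).
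\end{proof}

\begin{thm}\label{thm:main}
Fix $N$ and one of the types $\tW$, $\tK$, $\tK^+$. For every quasi-conformal SUSY
vertex algebra $V$ and every family $X/S$, formula \eqref{eq:ope} makes
$\cV^r_X=\omega\otimes\cV_X$ a chiral algebra. The functor
$V\mapsto(\cV^r_X)_{X/S}$ is an equivalence from the category of quasi-conformal
SUSY vertex algebras to the category of universal chiral algebras.
\end{thm}

\begin{proof}
Let $V$ be quasi-conformal. By Lemma \ref{lem:ope} and Proposition
\ref{prop:huang}, the maps $\cY_\varphi$ are $\cD$-linear and independent of the
chart. They descend to an operation $\cY$ on every family, compatibly with
morphisms of families. The invariant vector $\vac$ gives a horizontal section of
$\cV$. Locally, all these data are pulled back from $\bA/\bC$, so it is enough to
check the axioms there. By Lemma \ref{lem:penkov} we may restrict to
$\bA^1=\{\theta=0\}$. The restriction is the operation of Proposition
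\ref{prop:line} for the vertex superalgebra underlying $V$, so the axioms hold.

Conversely, let $\cA$ be a universal chiral algebra. By Theorem \ref{thm:linear},
$\cA=\cV^r$ for a representation $V$ of $G$, and the unit is a $G$-invariant vector
$\vac\in V$. By Lemma \ref{lem:ope}(a), the operation on $\bA/\bC$ is given by a
map $Y:V\otimes V\to V_{\bC[Z]}((Q))$. The universal translation is an automorphism
of the family $\bA\times\bA\to\bA$, and it preserves $Q$ and the trivialization of
$\cV$. Hence $Y$ is constant. Every chart is a morphism of families to $\bA/\bC$,
so the operation of $\cA$ is given in every chart by \eqref{eq:ope}, with this same
$Y$.

By Lemma \ref{lem:ope}(b), $Y$ satisfies \eqref{eq:hor}. By Lemma \ref{lem:penkov}
and Proposition \ref{prop:line}, its restriction to $\theta=0$ is a vertex
superalgebra. So $V$ is a SUSY vertex algebra by \ref{no:susy}, and (Q1) holds by
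construction. Any $g\in\Gamma_*(R)$ has the form $c_{\psi\varphi}(x)$ for two
charts on some $U/R$ vanishing at a section $x$. Restricting the identity of Lemma
\ref{lem:ope}(c) to $x$ gives \eqref{eq:huang} for $g$. By Proposition
\ref{prop:huang}, $V$ is quasi-conformal, and $\cA$ is the chiral algebra attached
to it.

Finally, by Theorem \ref{thm:linear}, a morphism of the underlying universal
$\cD$-modules is a $G$-equivariant map $V\to V'$. By Lemma \ref{lem:ope}(a), it
respects the operations and units exactly when it respects $Y$ and $\vac$.
\end{proof}

\begin{rem}\label{rem:fixed}
Let $X$ be a single supercurve over $\bC$. By Lemma \ref{lem:penkov}, $\cV_X$ is
determined by the chiral superalgebra $i^*\cV_X$ on $C=X_{\rm red}$. In each chart
this is $\cO_C\otimes V$ with the ordinary operator product, and its transition
functions are points of $G_*$ over purely even rings. For $N=1$ and type $\tK$
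these are the maps $(f(z),\sqrt{f'(z)}\,\theta)$. So $i^*\cV_X$ is the usual chiral
algebra of $V$ on the spin curve underlying $X$.

It follows that odd parameters cannot be omitted from the definition of
universality. By Lemma \ref{lem:penkov}, the Virasoro vertex algebra gives a chiral
algebra on every supercurve over $\bC$, compatibly with \'etale maps. But for
$N\geq1$, a purely even vertex algebra with $T\neq0$ is never quasi-conformal,
because $\partial_z$ is a bracket of odd elements of $\fg$.
\end{rem}

\subsection{A supercurve and its dual}

\begin{nolabel}
An oriented $N=2$ superconformal curve $\tilde X$ has projections, with fibers
$\bA^{0|1}$, to an $N=1$ supercurve $X$ and to its dual $\hat X$. The assignment
$\tilde X\mapsto X$ is an equivalence between the two kinds of families
\cite[2.2.12, 2.2.13, 3.1.5]{H}. By Lemma \ref{lem:penkov} and Theorem
\ref{thm:main}, quasi-conformal algebras of type $\tW$ with $N=1$ are therefore the
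same as those of type $\tK^+$ with $N=2$. Let $V$ be such an algebra.

In a chart on $\tilde X$ put $\theta^\pm=\theta^1\pm i\theta^2$ and
$S_\pm=\frac12(S^1\mp iS^2)$. Then $S_\pm^2=0$ and $[S_+,S_-]=T$. Coordinates on
$X$ and on $\hat X$ are, respectively,
\[
(u,\theta)=(z+\tfrac12\theta^+\theta^-,\theta^+),\qquad
(\hat u,\zeta)=(z-\tfrac12\theta^+\theta^-,\theta^-).
\]
The image of $\tilde X$ in $X\times_S\hat X$ is the divisor $\Delta^s$ with
equation $u-\hat u-\theta\zeta=0$.

The module $\cV_{\tilde X}$ descends to modules $\cV_X$ and $\cV_{\hat X}$, whose
sections are those horizontal along the fibers of the two projections. These
modules are trivialized by $a\mapsto e^{-\theta^-S_-}a$ and
$b\mapsto e^{-\theta^+S_+}b$, respectively.
\end{nolabel}

\begin{prop}\label{prop:dual}
In these trivializations, the formula
\[
f\,a\boxtimes b\longmapsto
f\,Y\bigl(e^{\theta S_+}e^{-\zeta S_-}a,\ u-\hat u-\theta\zeta\bigr)b ,
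\]
in which $Y$ is the ordinary vertex operator, does not depend on the chart. It
defines a morphism of $\cD$-modules on $X\times_S\hat X$,
\[
\cV_X\boxtimes\cV_{\hat X}(\infty\Delta^s)\longrightarrow
\cO_X\boxtimes\cV_{\hat X}(\infty\Delta^s)\big/\cO_X\boxtimes\cV_{\hat X},
\]
whose pull-back to $\tilde X\times_S\tilde X$ is the chiral operation.
\end{prop}

\begin{proof}
As in Lemma \ref{lem:penkov}, pull-back along
$\tilde X\times_S\tilde X\to X\times_S\hat X$ is an equivalence on $\cD$-modules.
It takes the two displayed modules to the source and target of $\cY$. So $\cY$
descends uniquely, and the descended map can be computed on any local section of
this projection.

Choose the section on which both points of $\tilde X$ have odd coordinates
$(\theta^+,\theta^-)=(\theta,\zeta)$. Their even coordinates are then
$u-\frac12\theta\zeta$ and $\hat u+\frac12\theta\zeta$. Thus $Q=(q,0,0)$ with
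$q=u-\hat u-\theta\zeta$. In the given trivializations, \eqref{eq:ope} becomes
\[
e^{\theta S_+}\,Y(e^{-\zeta S_-}a,q)\,e^{-\theta S_+}b .
\]
This is the stated formula, since $S_+$ is a derivation.
\end{proof}

\subsection{Conformal blocks}

\begin{nolabel}
The \emph{components} $f_j(z)$ of a vector field $\xi\in\fg$ are the coefficients
of the $\theta^I\partial$ in type $\tW$, and the coefficients of the $\theta^I$ in
$\varpi(\xi)$ in type $\tK$. We call a quasi-conformal algebra $V$ \emph{inner} if
there are vectors $c_j\in V$ such that
\begin{equation}\label{eq:inner}
\pi'(\xi)=\sum_j\res_zf_j(z)Y(c_j,z),\qquad \xi\in\fg .
\end{equation}
Strongly conformal algebras are inner, and so is the ghost system.

Let $X\to S=\Spec R$ be a proper family with connected fibers. Let
$x_1,\dots,x_n$, $n\geq1$, be disjoint sections, each with a chart sending it to
the origin. Their complement $U$ is affine. Let $M_1,\dots,M_n$ be modules over the
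vertex superalgebra underlying $V$, and put $M=\bigotimes M_i$. We set
$Y_{M_i}(a,Z)=Y_{M_i}(e^{\theta S}a,z)$; the first identity in \eqref{eq:hor} then
holds on $M_i$.

A section $s\in\Gamma(U,\cV^r)$ expands at $x_i$ as a finite sum
$\sum[dZ]f_k(Z)a_k$, with $f_k\in R((Z))$ and $a_k\in V$. Let
$O_i(s)=\sum\res_Zf_k(Z)Y_{M_i}(a_k,Z)$, acting on the $i$-th factor of $M_R$. The
module of \emph{coinvariants} is
\[
H(X/S)=M_R\Big/\Bigl\langle\,\sum_iO_i(s)m\ :\ s\in\Gamma(U,\cV^r),\ m\in M_R\Bigr\rangle .
\]
It commutes with base change. For $n=1$ and $M_1=V$ this is
\cite[Definition 4.2.6]{H}. Write $C_2(M_i)$ for the span of the vectors
$a_{(-2)}m$, and similarly for $V$.
\end{nolabel}

\begin{thm}\label{thm:blocks}
Let $V$ be inner.
\begin{enumerate}
\item[(a)] If $S=\Spec\bC$, then $H(X/S)$ is the space of coinvariants of the chiral
superalgebra $i^*\cV$ on the ordinary curve $X_{\rm red}$.
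\item[(b)] If $R$ is a local Artin ring and $X_0$ is the closed fiber, then
$H(X/S)\simeq R\otimes H(X_0)$.
\item[(c)] Suppose that $V=\bigoplus_{d\geq0}V_d$ with $\dim V_d<\infty$, that each
$M_i$ is a non-negatively graded module, and that $V/C_2(V)$ and all
$M_i/C_2(M_i)$ are finite dimensional. Then $H(X/S)$ is locally free of finite
rank, for every base $S$.
\end{enumerate}
\end{thm}

Part (b) is a formal counterpart of the projective connection on conformal blocks
\cite{FB}, and needs no finiteness assumption. The finiteness argument in (c)
adapts those of \cite{AN,DGT}.

\begin{proof}
(a) By the first identity in \eqref{eq:hor}, the map $a\mapsto Y_{M_i}(a,Z)$ is
horizontal. The residue of a Lie derivative is zero, so $O_i(s\cdot\xi)=0$ for
every vector field $\xi$ on $U$. By Lemma \ref{lem:penkov}, $\cV^r$ is generated as
a $\cD$-module by the subsheaf $\omega_{X_{\rm red}}\otimes i^*\cV$. As $U$ is
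affine, only sections of this subsheaf are needed to define $H$. They expand as
sums of terms $[dZ]\theta^1\cdots\theta^Nf(z)a$. Up to a fixed sign, $O_i$ sends
such a term to $\res_zf(z)Y_{M_i}(a,z)$.

(b) Let $\fm$ be the maximal ideal of $R$. Charts show that $U$ is \'etale locally
a trivial deformation of its closed fiber $U_0$. The sheaf of structure preserving
vector fields on $U_0$ is isomorphic to a coherent sheaf: the tangent sheaf in type
$\tW$, and its quotient by the distribution in type $\tK$. Its first cohomology
vanishes because $U_0$ is affine. By induction on the powers of $\fm$, we get a
structure preserving isomorphism $U\simeq U_0\times S$.

At $x_i$ we now have two expansion maps $\cO(U)\to R((Z))$, which agree modulo
$\fm$. One comes from the given chart on $X$. The other is the $R$-linear extension
of the expansion on $X_0$. The coinvariants formed with the second maps are
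$R\otimes H(X_0)$.

If two such maps agree modulo $\fm^k$, then modulo $\fm^{k+1}$ they differ by a
structure preserving Laurent vector field with coefficients in $\fm^k$. So our two
maps differ by a finite product of automorphisms $g=\exp\xi$ of the punctured
superdisk, where each $\xi$ has components in $\fm((z))$. It suffices to show that
the change of coordinates $Z\mapsto g(Z)$ conjugates all the operators $O_i(s)$ by
a single automorphism of $R\otimes M_i$.

Define a nilpotent operator $L(\xi)$ on $R\otimes M_i$ by the right side of
\eqref{eq:inner}. The commutator formula for modules gives
\[
[L(\xi),Y_{M_i}(a,z)]=\sum_j\sum_{k\geq0}\frac{f_j^{(k)}(z)}{k!}\,
Y_{M_i}\bigl((c_j)_{(k)}a,z\bigr)=Y_{M_i}\bigl(\pi'(\xi^{(z,0)})a,z\bigr).
\]
Replacing $a$ by $e^{\theta S}a$ yields
$[L(\xi),Y_{M_i}(a,Z)]=Y_{M_i}(\pi'(\xi^Z)a,Z)$. As in Proposition
\ref{prop:huang}, this is the infinitesimal form of
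\[
e^{L(\xi)}\,Y_{M_i}(a,Z)\,e^{-L(\xi)}=Y_{M_i}\bigl(\pi(c(g,Z))a,g(Z)\bigr).
\]
The identity itself follows by differentiating along the polynomial one-parameter
group $\exp(t\xi)$. Multiply it by $[dZ]f(Z)$ and take residues. The left side
gives $e^{L(\xi)}O_i(s)e^{-L(\xi)}$ for $s=[dZ]f(Z)a$. The residue is invariant
under $\exp\xi$, so by \ref{no:loc}(i) the right side gives $O_i(s)$ computed in the
coordinates $g(Z)$. This proves (b).

(c) Choose $d_0$ such that $E=\bigoplus_{d\leq d_0}V_d$ surjects onto $V/C_2(V)$.
We claim that for each $k\geq2$ there is a finite dimensional graded subspace
$M_i'\subset M_i$ with
\begin{equation}\label{eq:span}
M_i=M_i'+\sum_{a\in E,\ l\geq k}a_{(-l)}M_i .
\end{equation}

We use Li's filtration \cite{Li} (see \cite{Y1} for the super case). Here $F^pM_i$
is spanned by the vectors $a^1_{(-n_1-1)}\cdots a^r_{(-n_r-1)}m$ with $n_j\geq0$
and $\sum n_j\geq p$, and $F^pV$ is defined in the same way. The algebra $\gr V$ is
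supercommutative, and is generated by $V/C_2(V)$ under the derivation $T$. The
$\gr V$-module $\gr M_i$ is generated by $M_i/C_2(M_i)$, and $a_{(-j-1)}$ induces
on it multiplication by $T^j\bar a/j!$.

The derivation $T$ preserves the nilradical of $\gr V$. Each $\bar a\in V/C_2(V)$
is algebraic over $\bC$, so its image in the reduced quotient is killed by $T$.
Hence $T^j\bar a$ is nilpotent for $j\geq1$. The quotient of $\gr V$ by the ideal
generated by the $T^j\bar a$ with $j\geq k-1$ is thus generated by finitely many
algebraic elements. It is finite dimensional, and so is the corresponding quotient
of $\gr M_i$. Since $F^pM_i$ lies in degrees $\geq\nu p$, the filtration is finite
in each degree, and \eqref{eq:span} follows.

The subspace $E$ is $G_*$-stable, so it defines a vector bundle $\cE\subset\cV$.
The equations $z=0$ at the $x_i$ define a Cartier divisor $P$ on $X$, which is
ample on $X_{\rm red}$. By Serre vanishing, $H^1(X,\omega\otimes\cE(k_0P))=0$ for
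some $k_0\geq1$. We can therefore prescribe arbitrarily the polar terms of order
greater than $k_0$ of a section of $\omega\otimes\cE$ over $U$.

Fix $i$, a homogeneous $a\in E$, and $l>k_0$. Choose a section $s$ whose only polar
term of order greater than $k_0$ is $[dZ]\theta^1\cdots\theta^Nz^{-l}a$ at $x_i$.
Then $\sum_jO_j(s)$ equals $\pm a_{(-l)}$, acting on $M_i$, plus a combination of
modes $(S^Ie)_{(r)}$ with $e\in E$ and $r\geq-k_0$. These modes raise degrees by at
most $C=d_0+N+\nu k_0$, whereas $a_{(-l)}$ raises them by at least $\nu(l-1)$.

Choose $k>k_0$ with $\nu(k-1)>C$. For $l\geq k$ and homogeneous $m\in M$, the vector
$a_{(-l)}m$ is then congruent in $H(X/S)$ to vectors of smaller degree. By
\eqref{eq:span} and induction on the degree, $\bigotimes M_i'$ generates $H(X/S)$
over $R$.

Finally, let $\fm$ be a maximal ideal of $R$, and choose a minimal surjection from
a free $R_\fm$-module onto $H(X/S)_\fm$. By (b), it is an isomorphism modulo
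$\fm^r$ for every $r$. By Krull's intersection theorem its kernel is zero.
\end{proof}

\end{document}
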